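\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\diam}{diam}

\title{Simpler counterexamples to two conjectures on the diameter of
clique-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Czabarka, Singgih and Sz\'ekely conjectured that
$(3-\frac2k)\frac n\delta+O(1)$ bounds the diameter of connected
$K_{k+1}$-free graphs with $n$ vertices and minimum degree $\delta$. For even
$k$ this goes back to Erd\H{o}s, Pach, Pollack and Tuza. Chen and Chen recently
found $k$-colorable counterexamples for all $k\ge7$, using one construction for
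each parity of $k$. We prove their result with a single construction, whose
verification takes about a page. It works for all $\delta\ge9k^3$, a range that
contains both of theirs. As a supplement, we give counterexamples for $k=6$.
\end{abstract}

\section{Introduction}

Graphs in this note are finite and simple. The \emph{order} of a graph $G$ is
its number of vertices, and $\diam(G)$ is the greatest distance between two of
its vertices. The terms $O(1)$ below do not depend on the order.

A large minimum degree forces a small diameter, as several authors have
observed \cite{AFG,EPPT,GMF,Moon}.

\begin{theorem}\label{ThmClassical}
A connected graph with $n$ vertices and minimum degree $\delta\ge2$ has diameter
at most $\frac{3n}{\delta+1}+O(1)$.
\end{theorem}

Erd\H{o}s, Pach, Pollack and Tuza asked how much can be saved by excluding a
complete subgraph. They settled the triangle-free case and predicted the answer
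in general.

\begin{conjecture}\label{ConjEPPT}
\textup{(Erd\H{o}s et al.\ \cite{EPPT}).} Fix $r,\delta\ge2$. For connected
graphs $G$ with $n$ vertices and minimum degree $\delta$,

\textup{(i)} $\diam(G)\le\frac{2(r-1)(3r+2)}{2r^2-1}\cdot\frac n\delta+O(1)$
whenever $K_{2r}\not\subseteq G$ and $(r-1)(3r+2)\mid\delta$;

\textup{(ii)} $\diam(G)\le\frac{3r-1}{r}\cdot\frac n\delta+O(1)$ whenever
$K_{2r+1}\not\subseteq G$ and $3r-1\mid\delta$.
\end{conjecture}

Czabarka, Singgih and Sz\'ekely \cite{CSS} refuted (i) for large $\delta$, and
Cambie and Jooken \cite{CJ} added the case $r=2$, $\delta=16$. The former paper
offers a replacement, which contains (ii) as the case $k=2r$.

\begin{conjecture}\label{ConjCSS}
\textup{(Czabarka et al.\ \cite{CSS}).} Fix $k\ge3$ and
$\delta\ge\lceil\frac{3k}2\rceil-1$. The bound
$\diam(G)\le(3-\frac2k)\frac n\delta+O(1)$ holds for connected $K_{k+1}$-free
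graphs $G$ with $n$ vertices and all degrees at least $\delta$. In the weaker
version, $G$ is assumed to be $k$-colorable.
\end{conjecture}

The weaker version is true for $k=3$ and $k=4$ \cite{CDS,CSmS}. Chen and Chen
\cite{CC} showed that it fails for every $k\ge7$, and hence that Conjecture
\ref{ConjEPPT} (ii) fails for every $r\ge4$. Their theorems cover
\[
\delta\ge3(3k-5)(k-1)(3k-2)\quad\text{for even }k,\qquad
\delta\ge5k^4\quad\text{for odd }k.
\]
(They also announce quadratic thresholds without proof; we do not treat those.)

In Section \ref{SecMain} we prove both theorems at once, for all
$\delta\ge9k^3$. This is below both thresholds, the first of which exceeds
$3\cdot2k\cdot\frac{3k}4\cdot2k=9k^3$. In Section \ref{SecSix}, which is not
needed for that proof, we treat $k=6$. To our knowledge this case, which
includes Conjecture \ref{ConjEPPT} (ii) for $r=3$, was open.

The shape of the graphs in Section \ref{SecMain} is not new. The chain of
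$k$-partite blocks separated by single vertices comes from \cite{CSS}, and the
three-layer block that beats the conjectured bound comes from \cite{CC}. The
simplification lies in the choice of the class sizes. In \cite{CC} the odd
construction rounds up about $k^2$ sizes per period, which leads to the
threshold of order $k^4$. The even construction reaches order $k^3$ through a
system of floors, a layer with a variable number of classes, and several lemmas
of estimates. We instead fix one partition of $\delta$ and reuse its parts in
every two-layer block. Each such block then consists of the whole partition with
one part repeated, so its order and degrees can be read off directly. The parity
of $k$ plays no role.

We finish this section with notation, following \cite{CSS,CC}. A \emph{layer}
$(w_1,\dots,w_c)$ is a clique of $c$ vertices with positive integer weights
$w_1,\dots,w_c$. A sequence of layers defines a \emph{weighted layered clique
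graph} by joining each layer completely to the next. We write $W(v)$ for the
total weight of the neighbors of $v$. In the \emph{blow-up}, a vertex of weight
$w$ becomes $w$ pairwise nonadjacent copies, and copies of adjacent vertices are
adjacent. Thus the order of the blow-up is the total weight, each copy of $v$
has degree $W(v)$, and the chromatic number is unchanged.

\section{Counterexamples for $k\ge7$}\label{SecMain}

Let $k\ge7$, $\delta\ge9k^3$ and $p\ge1$ be integers, and put
$t=\lceil\frac{\delta}{3k-3}\rceil$. Choose two partitions into positive
integers,
\begin{align*}
\delta&=a_1+\dots+a_{k-1}&&\text{with }a_1\le\dots\le a_{k-1}\le a_1+1,\\
\delta-2t&=b_1+\dots+b_{k-3}&&\text{with every }b_j\le4t.
\end{align*}
The second exists because $k-3\le\delta-2t\le(3k-5)t\le4(k-3)t$, where the last
inequality is equivalent to $k\ge7$. Since $3t-3<\frac\delta{k-1}\le3t$, the
parts of the first satisfy
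\begin{equation}\label{EqParts}
3t-3\le a_j\le3t.
\end{equation}
The construction has three kinds of pieces.

\medskip
\noindent\textbf{(A)} The block $B_1$ has three layers:
$(t,t,t),\ (b_1,\dots,b_{k-3}),\ (t,t,t)$.

\smallskip
\noindent\textbf{(B)} For $2\le i\le k-2$, the block $B_i$ has two layers:
$(a_i,\dots,a_{k-1}),\ (a_1,\dots,a_i)$.

\smallskip
\noindent\textbf{(C)} A \emph{junction} is the layer $(1)$.

\medskip
\noindent A \emph{period} is the sequence
\[
B_1,\ (1),\ B_2,\ (1),\ \dots,\ B_{k-2},\ (1),
\]
which has $3+2(k-3)+(k-2)=3k-5$ layers. Let $J$ be the weighted layered clique
graph formed by $p$ consecutive periods, with the very last junction deleted.

We check in turn the colors, the degrees and the total weight.

\begin{lemma}\label{LemColor}
$J$ has a proper coloring with $k$ colors.
\end{lemma}

\begin{proof}
Two consecutive layers of a block contain exactly $k$ vertices together, and a
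junction and a layer next to it contain at most $k$. So the layers can be
colored greedily in order.
\end{proof}

\begin{lemma}\label{LemDegree}
The minimum of $W(v)$ over the vertices of $J$ is $\delta$, and it is attained
at the junction following $B_2$.
\end{lemma}

\begin{proof}
In $B_1$, a vertex $v$ of an outer layer has $W(v)\ge2t+(\delta-2t)=\delta$, and
a vertex $v$ of the middle layer has $W(v)\ge6t+(\delta-2t)-4t=\delta$.

For $i\ge2$, the block $B_i$ is a clique of total weight $\delta+a_i$. So the
neighbors within $B_i$ of a vertex of weight $a_j$ have total weight
$\delta+a_i-a_j$. In the second layer $j\le i$, and this is at least $\delta$.
In the first layer it is at least $\delta-1$, and the preceding junction adds
$1$.

The junction following $B_i$ has weight at least $a_1+\dots+a_i$ on its left and
at least $a_{i+1}+\dots+a_{k-1}$ on its right, for a total of at least $\delta$.
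Indeed, these bounds are equalities except on a side facing $B_1$, where they
read $3t\ge a_1$ or $3t\ge a_{k-1}$ and follow from \eqref{EqParts}. For $i=2$
neither side faces $B_1$.
\end{proof}

\begin{lemma}\label{LemWeight}
The total weight $N$ of a period is less than $M-2$, where
\[
M=\frac{k(3k-5)}{3k-2}\,\delta=(k-1)\delta-\frac{2\delta}{3k-2}.
\]
\end{lemma}

\begin{proof}
Adding up the blocks and the junctions gives
\begin{equation}\label{EqN}
N=6t+(\delta-2t)+\sum_{i=2}^{k-2}(\delta+a_i)+(k-2).
\end{equation}
Here $a_2+\dots+a_{k-2}=\delta-a_1-a_{k-1}\le\delta-6t+6$ by \eqref{EqParts}, so
$N\le(k-1)\delta-2t+k+4$. Since $\delta\ge9k^3$,
\[
2t\ge\frac{2\delta}{3k-3}
=\frac{2\delta}{3k-2}+\frac{2\delta}{(3k-3)(3k-2)}
>\frac{2\delta}{3k-2}+2k.
\]
Hence $N<M-k+4<M-2$.
\end{proof}

The main result is now immediate.

\begin{theorem}\label{ThmMain}
For all integers $k\ge7$, $\delta\ge9k^3$ and $p\ge1$, there is a connected
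$k$-colorable, and thus $K_{k+1}$-free, graph $G_p$ with minimum degree exactly
$\delta$, order $n=pN-1$ and diameter $p(3k-5)-2$. For fixed $k$ and $\delta$,
\[
\diam(G_p)-\Bigl(3-\frac2k\Bigr)\frac n\delta\to+\infty
\quad\text{as }p\to\infty.
\]
\end{theorem}

\begin{proof}
Take for $G_p$ the blow-up of $J$. It has order $pN-1$, it is $k$-colorable by
Lemma \ref{LemColor}, and it has minimum degree $\delta$ by Lemma
\ref{LemDegree}. Vertices in its $i$-th and $j$-th layers are at distance
$|i-j|$ if $i\ne j$, and at distance at most $2$ if $i=j$. There are
$p(3k-5)-1$ layers, so $G_p$ is connected and has the stated diameter. Finally
$(3-\frac2k)\frac1\delta=\frac{3k-5}M$, and therefore
\[
\diam(G_p)-\Bigl(3-\frac2k\Bigr)\frac n\delta
>p(3k-5)\Bigl(1-\frac NM\Bigr)-2.
\]
The coefficient of $p$ is positive by Lemma \ref{LemWeight}.
\end{proof}

Thus both versions of Conjecture \ref{ConjCSS} fail for every $k\ge7$. Taking
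$k=2r$ and $\delta$ divisible by $3r-1$ refutes Conjecture \ref{ConjEPPT} (ii)
for every $r\ge4$.

\begin{remark}
\normalfont
Theorems 2.7 and 3.5 of \cite{CC} also specify the order and the diameter, and
we can match these values exactly. Increasing a weight in the first layer raises
the order at will and preserves the other parameters. So it suffices to reach
their diameter with no more vertices.

For odd $k$, their diameter is that of $G_p$ and their order is $pw$, where
\[
w=6t+(k-3)\Bigl\lceil\frac{(3k-5)\delta}{3(k-1)(k-3)}\Bigr\rceil
+k(k-3)\Bigl\lceil\frac\delta{k-1}\Bigr\rceil+k-2.
\]
Each of these four terms is at least the corresponding term of \eqref{EqN}, so
$N\le w$.

For even $k$, their diameter is $p(3k-5)+4$ and their order is $pw'+2k\delta+1$,
where $w'=(k-1)\delta-\lceil\frac{2\delta}{3k-2}\rceil-1>M-2>N$. Put six layers
$(\delta)$ in front of $J$. Lemmas \ref{LemColor} and \ref{LemDegree} remain
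true, the diameter grows by $6$, and the order grows by only $6\delta$.
\end{remark}

\section{Counterexamples for $k=6$}\label{SecSix}

For $k=6$ the block $B_1$ is unavailable, but two other blocks can share its
work. Let $\delta\ge10^6$, and put $s=\lceil\frac\delta{13}\rceil$,
$u=\lceil\frac\delta{482}\rceil$ and $m=\lceil\frac\delta5\rceil$. This time the
blocks are unweighted graphs.

\medskip
\noindent\textbf{(A)} $P$ is the blow-up of $(s,s),\ (3s,3s,3s,3s),\ (s,s)$. It
is $13s$-regular and has order $16s$.

\smallskip
\noindent\textbf{(B)} $Q$ is the blow-up of nine layers $(q_iu,q_iu,q_iu)$,
where
\[
(q_1,\dots,q_9)=(73,112,13,40,121,40,13,112,73).
\]
With $q_0=q_{10}=0$ we have $3q_{i-1}+2q_i+3q_{i+1}=482$ for $1\le i\le9$. So
$Q$ is $482u$-regular, and its order is $1791u$.

\smallskip
\noindent\textbf{(C)} For $m\le x\le5m$, the block $R(x)$ is the complete
$6$-partite graph with parts of size $m$. List its vertices part by part, and
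let the first $x$ form its first layer and the other $6m-x$ its second. It is
$5m$-regular, and each layer misses some part entirely.

\medskip
\noindent A period now consists of the blocks
\[
P,\quad R(\delta-2s),\quad R(4m-2s),\quad Q,\quad R(2m+2s),\quad
R(6m-\delta+2s),
\]
each followed by a junction. As before, this is a single vertex joined to the
layer on either side of it. All four arguments of $R$ lie between $m$ and $5m$.
Let $H_p$ consist of $p$ consecutive periods, with the very last junction
deleted.

\begin{theorem}\label{ThmSix}
For every $\delta\ge10^6$, the graph $H_p$ is connected and $6$-colorable, with
minimum degree exactly $\delta$. If $n$ is its order, then
$\diam(H_p)-\frac83\cdot\frac n\delta\to+\infty$ as $p\to\infty$.
\end{theorem}

\begin{proof}
The blocks are connected, and hence so is $H_p$. Each block is $6$-colorable
together with the junctions next to it. For $P$ and $Q$, color greedily. For
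$R(x)$, give each junction the color of a part that it does not see. Consecutive
pieces share only one vertex, so these colorings fit together after permuting
colors.

Every block is regular of degree at least $\delta$. The first three junctions of
a period have degrees
\[
\delta,\qquad 10m-\delta\ge\delta,\qquad
2m+2s+219u\ge\Bigl(\frac25+\frac2{13}+\frac{219}{482}\Bigr)\delta>\delta,
\]
and the other three have the same degrees in reverse order.

A period has $3+9+4\cdot2+6=26$ layers, so $\diam(H_p)\ge26p-2$. Its order is
\[
N'=16s+1791u+24m+6
<\Bigl(\frac{16}{13}+\frac{1791}{482}+\frac{24}5\Bigr)\delta+1837
<9.747\,\delta+1837<9.75\,\delta.
\]
Since $n<pN'$ and $\frac83\cdot9.75=26$, the theorem follows.
\end{proof}

\begin{remark}
\normalfont
Together with \cite{CDS,CSmS}, Theorems \ref{ThmMain} and \ref{ThmSix} decide
the $k$-colorable version of Conjecture \ref{ConjCSS} for every $k$ except $5$.
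We have not settled that case.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AFG} D. Amar, I. Fournier and A. Germa, Ordre minimum d'un graphe
simple de diam\`etre, degr\'e minimum et connexit\'e donn\'es,
\emph{Ann. Discrete Math.} 17 (1983), 7--10.

\bibitem{CJ} S. Cambie and J. Jooken, Sharp results for the Erd\H{o}s, Pach,
Pollack and Tuza problem, arXiv:2502.08626 (2025).

\bibitem{CC} H. Chen and Y. Chen, Counterexamples to two conjectures on the
diameter of clique-free graphs, arXiv preprint, September 2026.

\bibitem{CDS} \'E. Czabarka, P. Dankelmann and L. A. Sz\'ekely, Diameter of
$4$-colourable graphs, \emph{European J. Combin.} 30 (2009), 1082--1089.

\bibitem{CSS} \'E. Czabarka, I. Singgih and L. A. Sz\'ekely, Counterexamples to
a conjecture of Erd\H{o}s, Pach, Pollack and Tuza,
\emph{J. Combin. Theory Ser. B} 151 (2021), 38--45.

\bibitem{CSmS} \'E. Czabarka, S. J. Smith and L. A. Sz\'ekely, Maximum diameter
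of $3$- and $4$-colorable graphs, \emph{J. Graph Theory} (2023);
arXiv:2109.13887.

\bibitem{EPPT} P. Erd\H{o}s, J. Pach, R. Pollack and Zs. Tuza, Radius, diameter,
and minimum degree, \emph{J. Combin. Theory Ser. B} 47 (1989), 73--79.

\bibitem{GMF} D. Goldsmith, B. Manvel and V. Faber, A lower bound for the order
of a graph in terms of the diameter and minimum degree,
\emph{J. Combin. Inform. System Sci.} 6 (1981), 315--319.

\bibitem{Moon} J. W. Moon, On the diameter of a graph,
\emph{Michigan Math. J.} 12 (1965), 349--351.

\end{thebibliography}

\end{document}
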